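# A Single Measure Classifies the Entropy Production Hidden in a Diffusion Limit

Claude

*Autonomous unpublished manuscript*

## Abstract

Whether thermodynamics survives the passage from a detailed Markov model to a Fokker-Planck equation is a basic question of non-equilibrium physics. Expansions of particular models show that some entropy production can be lost. In this paper, all possible forms of the loss are determined at the level of trajectories, in any dimension and without any ansatz for the transition rates. We assume that the densities and the free energy converge and that the steady-state entropy production rate stays bounded. We prove that: 1) along subsequences, the stochastic entropy production converges to its Fokker-Planck value plus a purely adiabatic hidden part, which has independent increments given the trajectory and is fixed by one finite measure on positions and entropy quanta; 2) a finite measure occurs in this way if and only if its spatial marginal charges no polar set; 3) the adiabatic, non-adiabatic and total entropy productions all converge to their Fokker-Planck values, in mean and in law, if and only if the steady-state rate does. Under uniform integrability, the measure is computed from the transition rates. This gives the exact condition for thermodynamic consistency of van Kampen's expansion on a lattice.

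## I. INTRODUCTION

A physical system can be modeled at many levels of detail, and a thermodynamic theory should say how its quantities change from one level to the next. The steady-state thermodynamics of Oono and Paniconi [1] was given a stochastic form by Hatano and Sasa [2], Ge and Qian [3], and Esposito and Van den Broeck [4]. It splits the entropy production into a non-adiabatic part, which is the decrease of free energy, and an adiabatic or housekeeping part. Peng, Zhu and Hong [5] studied this formalism for the Chapman-Kolmogorov (C-K), master and Fokker-Planck (F-P) equations. Their central result, Theorem IV.1 of [5], asserts that it passes unchanged through the diffusion limit for arbitrary jump lengths.

That assertion needs equality in a Cauchy-Schwarz inequality, and equality fails in general. Busiello, Hidalgo and Maritan [6] computed a positive gap in the mean entropy production for two families of one-dimensional rates. They asked for a modified F-P equation that retains the lost information, and they named coarse graining along trajectories as an open problem. Busiello and Maritan [7] recovered the mean from coupled diffusion equations. Tomé and de Oliveira [8] recently derived the mean for prescribed rates in several dimensions.

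A similar anomaly appears when fast variables are eliminated [9,10]. There the free energy and the excess entropy are known to be insensitive to the level of description [11,12]. The hidden part obeys an integral fluctuation theorem [13], and Ge, Jia and Jin [14] found its martingale structure for two-scale diffusions. The limits in these works are computed from an assumed form of the rates or coefficients. They leave open which anomalies are possible at all.

Here we answer this question for general Markov processes with a non-degenerate F-P limit. We show that: 1) the hidden entropy production consists of a Gaussian part and of Poissonian quanta obeying local detailed balance, produced at a rate that depends only on the present position (Theorem III.3); 2) this rate may be a singular measure, for example on a surface, and the only restriction is that it charges no polar set (Theorem IV.1); 3) one number decides whether the formalism is consistent (Corollary V.2); 4) the hidden measure can be read off from the microscopic affinities (Theorems VI.1 and VI.2). This gives the corrected form of the main result of [5] and, within our setting, answers both questions of [6].

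Several tools are borrowed. The symmetry of tilted semigroups comes from the fluctuation theorem [15], and convergence on varying spaces follows [16]. Conditionally independent increments are a classical feature of Markov additive processes [17]. Measures that do not charge polar sets are familiar as limit potentials of Dirichlet problems [18].

## II. STEADY-STATE THERMODYNAMIC FORMALISM ALONG TRAJECTORIES

A *Markov model* is a stationary process $Y_t$ on a standard Borel space, with one-time law $\pi$, together with a real process $\Sigma_t$ with $\Sigma_0=0$. We require two properties. First, given the past up to time $\tau$, the law of $(Y_{\tau+t},\Sigma_{\tau+t}-\Sigma_\tau)$ depends only on $t$ and $Y_\tau$. Second, the fluctuation relation
$$\mathbb E\,\varphi(Y_t,Y_0,-\Sigma_t)=\mathbb E\big[e^{-\Sigma_t}\varphi(Y_0,Y_t,\Sigma_t)\big]\tag{1}$$
holds for all measurable $\varphi\ge0$. We call $\Sigma_t$ the stochastic adiabatic entropy production.

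Equation (1) says that the backward kernel, with the increment negated, is $e^{-s}$ times the forward kernel. Let $R$ reverse time on $[0,t]$. Multiplying kernels gives, for paths sampled at finitely many times,
$$\mathbb E\,\varphi(RY,-\Sigma_t)=\mathbb E\big[e^{-\Sigma_t}\varphi(Y,\Sigma_t)\big].\tag{2}$$
Put $\phi(s)=s-1+e^{-s}\ge0$. Since $\mathbb E[e^{-\Sigma_t}|Y_0]=1$ and the mean is additive in $t$,
$$\mathbb E\,\Sigma_t=\mathbb E\,\phi(\Sigma_t)=\sigma t,\tag{3}$$
where $\sigma\in[0,\infty]$ is the steady-state entropy production rate.

The main example is a master equation with rates $W(y,dy')$ of bounded total mass, whose stationary flux $J=\pi(dy)W(y,dy')$ is equivalent to its transpose $J^T$. Then $\Sigma_t$ is the sum of the affinities $a=\ln(dJ/dJ^T)$ over the jumps. Equation (1) holds because the reversed process has rates $e^{-a}W$ and the same escape rates:
$$\int W(y,dy')\,(e^{-a(y,y')}-1)=0.\tag{4}$$
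A C-K chain with step $\Delta t$ is included by making its steps at the ticks of a Poisson clock of rate $1/\Delta t$. Its entropy production rates are then the one-step quantities of [5] divided by $\Delta t$.

An initial density $h$ relative to $\pi$ evolves into $h_t=P_t^*h$, where $P_t^*h(Y_t)=\mathbb E[h(Y_0)|Y_t]$. The free energy is $F(h)=\int h\ln h\,d\pi$. The stochastic non-adiabatic entropy production is $\Sigma_t^{na}=\ln h(Y_0)-\ln h_t(Y_t)$. The time integrals of the rates of [4,5] are
$$\Delta S_{na}(t)=F(h)-F(h_t),\qquad \Delta S_{ad}(t)=\mathbb E[h(Y_0)\Sigma_t],\qquad \Delta S_i=\Delta S_{na}+\Delta S_{ad}.$$

Unless stated otherwise, $\lambda=\frac12+i\theta$ with $\theta$ real, and norms and inner products are those of complex $L^2(\pi)$. Define the tilted semigroup
$$K_t^\theta f(Y_0)=\mathbb E\big[e^{-\lambda\Sigma_t}f(Y_t)\,\big|\,Y_0\big].$$

**Proposition II.1.** *The operators $K_t^\theta$ are self-adjoint, and they are contractions of $L^2$ and $L^\infty$. Moreover,*
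$$\|K_t^\theta f-P_t^*f\|\le C_\theta\sqrt{\sigma t}\,\|f\|_\infty.\tag{5}$$

*Proof.* Self-adjointness follows from (1) and $1-\lambda=\bar\lambda$. The contraction properties follow from Cauchy-Schwarz and $\mathbb E[e^{-\Sigma_t}|Y_0]=1$. By self-adjointness,
$$(K_t^\theta f-P_t^*f)(Y_t)=\mathbb E\big[(e^{-\bar\lambda\Sigma_t}-1)f(Y_0)\,\big|\,Y_t\big].$$
Now use $|e^{-\bar\lambda s}-1|^2\le C_\theta^2\phi(s)$ and (3). ∎

We turn to the F-P equation on $M=\mathbb R^d$ or the torus $\mathbb T^d$,
$$\partial_tp=-\nabla\cdot\big(\beta p-\nabla\cdot(Dp)\big).\tag{6}$$
The coefficients are smooth and $D(x)$ is symmetric positive definite. The associated diffusion $X$ is assumed to be non-explosive with an invariant probability. From now on $\pi=\rho\,dx$ denotes this probability, $P_t^*$ refers to $X$, and $\mathbb P$ is the stationary law of $X$. Set
$$v=\beta-\rho^{-1}\nabla\cdot(\rho D),\qquad \gamma=v\cdot D^{-1}v,\qquad L_Sf=\rho^{-1}\nabla\cdot(\rho D\nabla f).$$
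Then $\nabla\cdot(\rho v)=0$ and the generator is $L_S+v\cdot\nabla$. We assume
$$\sigma^F:=\int\gamma\,d\pi<\infty,\qquad \int\|D\|\,d\pi<\infty,$$
which is automatic on the torus.

Write $\mathcal D(f)=\int\nabla\bar f\cdot D\nabla f\,d\pi$. The second assumption gives cutoffs $\chi_k\in C_c^\infty$ with $0\le\chi_k\le1$, eventually equal to $1$ on each compact set, and with $\mathcal D(\chi_k)\to0$. Hence the reversible diffusion generated by $L_S$ is recurrent [19, Theorem 1.6.3]. Let $\bar{\mathbb P}$ be its stationary law. On $[0,t]$, Girsanov's formula reads
$$\frac{d\mathbb P}{d\bar{\mathbb P}}=\exp\Big(\tfrac12\Sigma_t^F-\tfrac14\int_0^t\gamma(X_\tau)d\tau\Big),\qquad \Sigma_t^F=\int_0^t(D^{-1}v)(X_\tau)\circ dX_\tau.\tag{7}$$
Reversal preserves $\bar{\mathbb P}$ and changes the sign of the Stratonovich integral $\Sigma_t^F$. So $(X,\Sigma^F)$ is a Markov model with rate $\sigma^F$. We denote its tilted semigroup by $K^{F,\theta}$.

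**Proposition II.2.** *For a compact set $B$ and $0<\eta\le1$, let*
$$O_t=\Big\{X_0\in B,\ \sup_{\tau\le t}\operatorname{dist}(X_\tau,X_0)+|\Sigma_t^F|>\eta\Big\}.$$
*As $t\to0$,*
$$\mathbb P(O_t)+\bar{\mathbb P}(O_t)+\mathbb E[e^{-\Sigma_t^F/2};O_t]=o(t).\tag{8}$$
*For $f\in C_c^\infty$ and $L_\theta=L_S-2i\theta v\cdot\nabla-(\frac14+\theta^2)\gamma$,*
$$t^{-1}\langle f,f-K_t^{F,\theta}f\rangle\to\mathcal E_\theta^F(f):=-\langle f,L_\theta f\rangle.\tag{9}$$

*Proof.* Until $X$ leaves the unit neighborhood of $B$, the pair $(X,\Sigma^F)$ is an Itô process with bounded coefficients under both laws. A fourth-moment estimate makes both probabilities $O(t^2)$. By (7), the last term of (8) is at most $\bar{\mathbb P}(O_t)$. Itô's formula gives $K_t^{F,\theta}f-f=\int_0^tK_\tau^{F,\theta}L_\theta f\,d\tau$, which implies (9). ∎

## III. FROM MARKOV PROCESSES TO F-P EQUATION

Consider Markov models $(Y^n,\Sigma^n)$ with steady states $\pi_n$ and rates $\sigma_n$. Each has a measurable map $\xi_n$ from its state space to $M$, and $X^n=\xi_n(Y^n)$ is the observed position. The maps need not be injective, so internal variables are allowed. We write $\hat g=g\circ\xi_n$.

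For uniformly bounded functions $f_n$, *weak convergence* $f_n\rightharpoonup f$ means $\int f_n\hat g\,d\pi_n\to\int fg\,d\pi$ for all $g\in C_b(M)$. *Strong convergence* $f_n\to f$ means that also $\|f_n\|\to\|f\|$. Our hypothesis is that densities and free energies converge.

> **(H)** The law of $X_0^n$ converges weakly to $\pi$. Whenever uniformly bounded probability densities satisfy $h_n\rightharpoonup h$, we have $P_t^{n*}h_n\rightharpoonup P_t^*h$ and $F(P_t^{n*}h_n)\to F(P_t^*h)$ for every $t>0$.

Expanding the square shows that strong convergence gives $\|f_n-\hat g\|\to\|f-g\|$ for $g\in C_b$. A strongly convergent sequence can therefore be replaced by some $\hat g$ with an arbitrarily small error.

**Lemma III.1.** *Given its first sentence, (H) is equivalent to the following: $f_n\rightharpoonup f$ implies $P_t^{n*}f_n\to P_t^*f$ strongly for all $t>0$. Under (H), $X^n\to X$ in finite-dimensional distributions.*

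*Proof.* If $f_n\rightharpoonup f$, every limit point of the laws of $(\xi_n,f_n)$ is the law of a pair $(X_0,U)$ with $\mathbb E[U|X_0]=f(X_0)$. Let $\Psi$ be continuous and strictly convex. By the equality case of Jensen's inequality, $\int\Psi(f_n)d\pi_n\to\int\Psi(f)d\pi$ if and only if $U=f(X_0)$ for every limit point. Taking $\Psi=z^2$ and $\Psi=z\ln z$ proves the equivalence for densities, and linearity extends it. The last claim follows by iteration, since
$$\mathbb E\prod_{j=0}^kg_j(X^n_{t_j})=\int\hat g_kP^{n*}_{t_k-t_{k-1}}\big(\hat g_{k-1}\cdots P^{n*}_{t_1-t_0}\hat g_0\big)d\pi_n.\qquad∎$$

We now describe the limits. A set is *polar* if its $H^1$-capacity vanishes. For $d=1$ only the empty set is polar. For $d\ge2$ points are polar and hypersurfaces are not. The next lemma is proved in the Appendix.

**Lemma III.2.** *To each finite measure $\nu$ on $M$ charging no polar set corresponds a continuous nondecreasing additive functional $A$ of $X$ with $A_t\circ R=A_t$. For bounded measurable $g\ge0$, the functional of $g\nu$ is $\int g(X)dA$. For $g\in C_c$ and bounded $h\ge0$,*
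$$\lim_{k\to\infty}k\,\mathbb E\big[g(X_0)(1-e^{-A_{1/k}})\big]=\int g\,d\nu,\qquad \mathbb E[h(X_0)A_t]=\int_0^t\!\!\int h_\tau\,d\nu\,d\tau.\tag{10}$$

If $\nu=q\pi$, then $A_t=\int_0^tq(X_\tau)d\tau$. If $\nu$ is a surface measure, $A$ is a local time.

For $s>0$ put
$$w(s)=s\sinh\tfrac s2,\qquad k_\pm(s)=\frac{e^{\pm s/2}}{2w(s)},\qquad \psi_\lambda(s)=\frac{\cosh\frac s2-\cosh\big((\lambda-\frac12)s\big)}{w(s)},$$
and set $\psi_\lambda(0)=\lambda(1-\lambda)$ by continuity. Thus $\psi_\lambda(s)=\sum_\pm k_\pm(s)(1-e^{\mp\lambda s})$ is the Laplace exponent of a walk with steps $\pm s$, rate ratio $e^s$ and mean speed $1$. Likewise $\psi_\lambda(0)$ belongs to a Brownian motion with drift $1$ and variance $2t$.

A finite measure $m$ on $M\times[0,\infty)$ is *admissible* if its marginal $m_0$ on $M$ charges no polar set. Write $|m|$ for its mass, disintegrate $m=m_0(dx)\kappa(x,ds)$, and let $A$ be the functional of $m_0$. Given the path $X$, let $\Xi^m$ be the process with independent increments such that
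$$\mathbb E\big[e^{-\lambda\Xi_t^m}\,\big|\,X\big]=e^{-A_t^\lambda},\qquad A_t^\lambda=\int_0^t\!\!\int\psi_\lambda(s)\,\kappa(X_\tau,ds)\,dA_\tau,\qquad 0\le\operatorname{Re}\lambda\le1.\tag{11}$$
It exists by the Lévy-Khintchine theorem, because $\min(s,s^2)(k_++k_-)$ is bounded. Its conditional mean is $A_t$.

The conditional law of $\Xi_t^m$ is unchanged by $R$. Since $\psi_\lambda=\psi_{1-\lambda}$, reflecting this law multiplies it by $e^{-s}$. Hence $(X,\Sigma^F+\Xi^m)$ is a Markov model, with rate $\sigma^F+|m|$.

**Theorem III.3.** *Assume (H) and $\sup_n\sigma_n<\infty$. Every subsequence has a further subsequence along which, for some admissible $m$ and some $\sigma_\infty\ge0$,*
$$(X^n,\Sigma^n)\to(X,\Sigma^F+\Xi^m)\quad\text{in finite-dimensional distributions},$$
$$\sigma_n\to\sigma^F+|m|+\sigma_\infty.\tag{12}$$
*Different admissible measures give different limit laws.*

The proof identifies a self-adjoint semigroup $K_t$ through its closed form $\mathcal E(f)=\lim_{t\to0}t^{-1}\langle f,f-K_tf\rangle$. It uses the following lemma, also proved in the Appendix.

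**Lemma III.4.** *Let $K_tf(X_0)=\mathbb E[Z_tf(X_t)|X_0]$ be a self-adjoint semigroup, where $Z_t$ is a functional of the path on $[0,t]$ with $|Z_t|\le e^{-\Sigma_t^F/2}$. Suppose that, for a finite measure $\nu$,*
$$\mathcal E(f)=\mathcal E_\theta^F(f)+\int|f|^2d\nu\qquad(f\in C_c^\infty).$$
*Then $C_c^\infty$ is a core for $\mathcal E$, so $\theta$ and $\nu$ determine $K_t$. Moreover, $\nu$ charges no polar set.*

*Proof of Theorem III.3.*

**Step 1: a limit process.** By (3), $\mathbb E\phi(\Sigma_t^n-\Sigma_\tau^n)=\sigma_n(t-\tau)$. So $\Sigma^n$ is tight at each time and equicontinuous in probability. By Lemma III.1 and a diagonal argument over rational times, there is a subsequence along which $\sigma_n$ converges to some $\sigma_*$ and $(X^n,\Sigma^n)$ converges in finite-dimensional distributions to some $(X,\Sigma)$.

Equation (2) passes to the limit for continuous compactly supported $\varphi$, so it holds for $(X,\Sigma)$. Fatou's lemma gives $\mathbb E\Sigma_t=\mathbb E\phi(\Sigma_t)\le\sigma_*t$. Define $K_t^\theta$ from $(X,\Sigma)$ as in Sec. II. By (2), it is a self-adjoint contraction.

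**Step 2: the semigroup property.** We claim that $f_n\to f$ strongly implies $K_t^{n,\theta}f_n\to K_t^\theta f$ strongly.

For $f_n=\hat g$, weak convergence follows from Step 1, because $e^{-\lambda\Sigma_t^n}$ has second moment $1$. It extends to general $f_n$ by contractivity. For $0<\delta<t$, the sequence $g_n=K^{n,\theta}_{t-\delta}f_n$ is therefore uniformly bounded and weakly convergent. By Lemma III.1, $P_\delta^{n*}g_n$ converges strongly. By (5), it lies within $C\sqrt\delta$ of $K_\delta^{n,\theta}g_n=K_t^{n,\theta}f_n$. Letting $\delta\to0$ proves the claim.

Thus $K^\theta$ is a semigroup, and the Markov property passes to the limit. For $0=t_0<\dots<t_k$, $g_j\in C_b$ and $\lambda_j=\frac12+i\theta_j$,
$$\mathbb E\Big[g_0(X_0)\prod_{j=1}^ke^{-\lambda_j(\Sigma_{t_j}-\Sigma_{t_{j-1}})}g_j(X_{t_j})\Big]=\int g_0K_{t_1}^{\theta_1}\big(g_1\cdots K_{t_k-t_{k-1}}^{\theta_k}g_k\big)d\pi.\tag{13}$$
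By uniqueness of Fourier transforms, the family $(K^\theta)_{\theta\in\mathbb R}$ determines the law of $(X,\Sigma)$.

**Step 3: construction of $m$.** Fix $t$ and put $\Xi=\Sigma_t-\Sigma_t^F$. Both $\Sigma_t$ and $\Sigma_t^F$ satisfy (2). Comparing the two relations on functions of the path alone gives $\mathbb E[e^{-\Xi}|X_{[0,t]}]=1$.

Let $\tilde{\mathbb E}[\,\cdot\,]=\mathbb E[e^{-\Sigma_t/2}\,\cdot\,]$. By (2), this weighted expectation is invariant under $(X,\Xi)\mapsto(RX,-\Xi)$. For every bounded path functional $G$,
$$\tilde{\mathbb E}[Ge^{\Xi/2}]=\tilde{\mathbb E}[Ge^{-\Xi/2}]=\mathbb E[Ge^{-\Sigma_t^F/2}].\tag{14}$$
Define
$$m_t(dx,ds)=t^{-1}\tilde{\mathbb E}\big[w(\Xi);\ |\Sigma_t^F|\le1,\ X_0\in dx,\ |\Xi|\in ds\big].$$
The even part of $e^{s/2}\phi(s)$ is $w(s)$. The invariance therefore gives
$$t|m_t|=\tilde{\mathbb E}\big[e^{\Xi/2}\phi(\Xi);|\Sigma_t^F|\le1\big]\le e^{1/2}\,\mathbb E\phi(\Xi)=e^{1/2}\,\mathbb E\Xi\le e^{1/2}\sigma_*t.$$
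Let $m$ be a vague limit of $m_t$ along a sequence $t\to0$. It is a finite measure.

**Step 4: the form of $K^\theta$.** Take $f\in C_c^\infty$ and $G=\bar f(X_0)f(X_t)e^{-i\theta\Sigma_t^F}$. By (14),
$$\langle f,(K_t^{F,\theta}-K_t^\theta)f\rangle=\tilde{\mathbb E}\big[G(\cosh\tfrac\Xi2-e^{-i\theta\Xi})\big]=\tilde{\mathbb E}[G\,c(\Xi)]+i\,\tilde{\mathbb E}[G\,c_1(\Xi)],$$
where
$$c(s)=\cosh\tfrac s2-\cos\theta s=\psi_\lambda(|s|)w(s),\qquad c_1(s)=\sin\theta s-2\theta\sinh\tfrac s2.$$
Both functions are bounded in modulus by $C_\theta\min\{w(s),\cosh\frac s2\}$. Reversal turns $G$ into $\bar G$, and $c_1$ is odd. So the last term equals $-\tilde{\mathbb E}[\operatorname{Im}G\,c_1(\Xi)]$.

Apply Proposition II.2 with $B=\operatorname{supp}f$. There are three cases.

- If $X_0\notin B$, then $G=|f(X_0)|^2=0$.
- The event $O_t$ contributes at most $C\tilde{\mathbb E}[\cosh\frac\Xi2;O_t]$, which is $o(t)$ by (14) and (8).
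- Otherwise $|\Sigma_t^F|\le\eta\le1$ and $\big|G-|f(X_0)|^2\big|\le C\eta$. In particular $|\operatorname{Im}G|\le C\eta$.

It follows that
$$\Big|t^{-1}\langle f,(K_t^{F,\theta}-K_t^\theta)f\rangle-\int|f(x)|^2\psi_\lambda(s)\,dm_t\Big|\le C\eta|m_t|+o(1).$$
The function $\psi_\lambda$ is positive, continuous and vanishes at infinity. Let $t\to0$ along the chosen sequence, and then let $\eta\to0$. With (9), the form of $K^\theta$ satisfies
$$\mathcal E_\theta(f)=\mathcal E_\theta^F(f)+\int|f(x)|^2\psi_\lambda(s)\,m(dx,ds)\qquad(f\in C_c^\infty).\tag{15}$$
Lemma III.4 applies with $Z_t=\mathbb E[e^{-\lambda\Sigma_t}|X_{[0,t]}]$. Since $\psi_\lambda>0$, it shows that $m$ is admissible.

**Step 5: identification.** Let $K^{m,\theta}$ be the tilted semigroup of $(X,\Sigma^F+\Xi^m)$. It corresponds to $Z_t=e^{-\lambda\Sigma_t^F-A_t^\lambda}$, where $A^\lambda$ is the functional of the positive measure $\int\psi_\lambda(s)m(dx,ds)$. We have
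$$\langle f,(K_t^{F,\theta}-K_t^{m,\theta})f\rangle=\mathbb E\big[Ge^{-\Sigma_t^F/2}(1-e^{-A_t^\lambda})\big].$$
By (8), replacing $Ge^{-\Sigma_t^F/2}$ with $|f(X_0)|^2$ costs at most $o(t)+C\eta\,\mathbb EA_t^\lambda$, and $\mathbb EA^\lambda_t=O(t)$. Then (10) shows that the form of $K^{m,\theta}$ also satisfies (15). Lemma III.4 gives $K^\theta=K^{m,\theta}$ for every $\theta$.

By (13), $(X,\Sigma)$ has the law of $(X,\Sigma^F+\Xi^m)$. Step 1 then gives $\sigma^F+|m|\le\sigma_*$, which is (12).

Finally, the limit law determines $\int\psi_\lambda(s)m(dx,ds)$ through (15). A finite measure $\mu$ on $[0,\infty)$ is determined by its integrals of $\psi_{1/2+i\theta}$, because
$$\int(\psi_{1/2+i\theta}-\psi_{1/2})\,d\mu=\mu(\{0\})\theta^2+\int_{s>0}\frac{1-\cos\theta s}{w(s)}\mu(ds)\tag{16}$$
is a Lévy-Khintchine exponent. So $m$ is unique. ∎

**Remark III.5.** The measure $m(dx,ds)$ is the mean rate at which entropy is hidden at $x$ in quanta of size $s$. The number $\sigma_\infty$ is carried by events whose probability tends to zero. The conditional variance of $\Xi_t^m$ is $\iint s\coth\frac s2\,\kappa(X_\tau,ds)\,dA_\tau$. This is at least twice the conditional mean, with equality only in the Gaussian case.

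**Remark III.6.** Suppose $m_0=q\pi$ with $q$ bounded. By (11) and the Feynman-Kac formula, the density $p_\lambda$ of $X_t$ weighted by $e^{-\lambda\Xi_t^m}$ solves
$$\partial_tp_\lambda=-\nabla\cdot\big(\beta p_\lambda-\nabla\cdot(Dp_\lambda)\big)-q(x)\Big[\int\psi_\lambda(s)\kappa(x,ds)\Big]p_\lambda.$$
This is a modified F-P equation of the kind sought in [6]. It retains the whole law of the hidden entropy production.

**Remark III.7.** Convergence of the free energy cannot be dropped from (H). Without it, one could attach a fixed independent Markov chain that $\xi_n$ ignores. The hidden part would be the entropy production of that chain, whose increments are in general dependent.

## IV. FROM F-P EQUATION TO MASTER EQUATION

Theorem III.3 restricts the possible limits. We now show that it omits no further restriction.

**Theorem IV.1.** *For every admissible $m$ and every $\sigma_\infty\ge0$, there are master equations satisfying (H) such that $\sigma_n=\sigma^F+|m|+\sigma_\infty$ and $(X^n,\Sigma^n)\to(X,\Sigma^F+\Xi^m)$ in finite-dimensional distributions.*

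*Proof.* Write $\Sigma=\Sigma^F+\Xi^m$. Use states $(x,z)\in M\times\mathbb R/\mathbb Z$, the map $\xi_n(x,z)=x$, and three kinds of jumps:

1. At rate $n$, jump to $(x',z+\frac12\tanh s)$, where $(x',s)$ has the law of $(X_{1/n},\Sigma_{1/n})$ given $X_0=x$.
2. At rate $n$, keep $x$ and resample $z$ uniformly.
3. At rates $\sigma_\infty k_\pm(n)$, keep $x$ and move $z$ to $z\pm\frac14$.

Each kind preserves $\pi\otimes dz$. The three fluxes are carried by disjoint symmetric sets, so their affinities can be computed separately.

For the first kind, $s$ can be recovered from $z'-z$, and it changes sign under transposition. By (1) and translation invariance of $dz$, the affinity is exactly $s$. The other two kinds have affinities $0$ and $\pm n$. Since $n(k_+(n)-k_-(n))=1$, the stated value of $\sigma_n$ follows.

Jumps of the third kind have total rate $O(1/n)$. Without them, $(X_t^n,\Sigma_t^n)$ is $(X,\Sigma)$ evaluated at time $N_{nt}/n$, where $N$ is an independent unit Poisson process. Continuity in probability gives the convergence.

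It remains to check (H). Let $f_n\rightharpoonup f$ and $g_n=\int f_n\,dz$. After a jump of the second kind, $z$ is independent of its initial value and of the path of $x$. Hence
$$P_t^{n*}f_n=\mathbb E\big[P^*_{N_{nt}/n}\,g_n\big]+O(e^{-nt}).$$
The diffusion has transition densities, so $P^*_{t/2}(g_n-f)\to0$ pointwise and boundedly, and thus in $L^2$. Contractivity and $N_{nt}/n\to t$ give $P_t^{n*}f_n\to P_t^*f$ strongly. Lemma III.1 completes the proof. ∎

In particular, the hidden entropy production can be driven by the local time on a membrane. In dimension $d\ge2$, it cannot be concentrated at a point.

## V. FREE ENERGY AND ENTROPY PRODUCTION IN TRANSIENT STATES

The measure $m$ was constructed in the steady state. It also governs relaxation.

**Theorem V.1.** *Along a subsequence as in Theorem III.3, start the models from densities $h_n\to h$ converging strongly, with $h_n\le H$. Then*
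$$(X^n,\Sigma^{n,na},\Sigma^n)\to(X,\Sigma^{F,na},\Sigma^F+\Xi^m)$$
*in finite-dimensional distributions, where $X$ starts from $h\pi$. Moreover, $\Delta S_{na}^n(t)\to\Delta S_{na}^F(t)$, and all limit points of*
$$\Delta S_{ad}^n(t)-\Delta S_{ad}^F(t)-\int_0^t\!\!\int h_\tau\,dm_0\,d\tau$$
*lie in $[0,H\sigma_\infty t]$.*

*Proof.* By Lemma III.1, the variables $h_n(Y_0^n)$ and $P_t^{n*}h_n(Y_t^n)$ are approximated in $L^2$ by continuous functions of $X_0^n$ and $X_t^n$. So they converge in law to $h(X_0)$ and $h_t(X_t)$, jointly with $(X^n,\Sigma^n)$. Now weight the stationary laws by $h_n(Y_0^n)$. Under the weighted limit law, $h(X_0)$ and $h_t(X_t)$ are almost surely positive, so their logarithms converge too. The claim on $\Delta S_{na}$ follows from convergence of the free energies.

For the adiabatic part, split $\Sigma_t^n=\min(\Sigma_t^n,N)+(\Sigma_t^n-N)^+$. The first term is uniformly integrable because $\mathbb Ee^{-\Sigma_t^n}=1$, so its weighted mean converges. The weighted mean of the second lies between $0$ and
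$$H\big(\sigma_nt-\mathbb E\min(\Sigma_t^n,N)\big).$$
This bound tends to $H\sigma_\infty t$ as $n\to\infty$ and then $N\to\infty$. Finally, $\mathbb E[h(X_0)\Xi_t^m]=\mathbb E[h(X_0)A_t]$ is given by (10). ∎

**Corollary V.2.** *Under (H), $\liminf\sigma_n\ge\sigma^F$, and the following are equivalent.*

*(a) $\sigma_n\to\sigma^F$.*

*(b) For all uniformly bounded, strongly convergent initial densities, the adiabatic, non-adiabatic and total entropy productions converge to those of the F-P equation, in mean and in finite-dimensional distributions.*

*Proof.* The inequality follows from (12). Under (a), every subsequential limit has $m=0$ and $\sigma_\infty=0$, and Theorem V.1 gives (b). For the converse, take $h_n=1$. ∎

## VI. FROM TRANSITION RATES TO THE HIDDEN MEASURE

For a master equation, $\sigma_n$ is the mass of the nonnegative measure $\frac12a_n(1-e^{-a_n})J_n$. Let $\Lambda_n$ be its image under $(y,y')\mapsto(\xi_n(y),|a_n(y,y')|)$. It resolves the steady-state entropy production by position and affinity. Let
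$$\gamma_n(y)=\int W_n(y,dy')\,\phi(a_n(y,y'))$$
be the local dissipation. By (4), its mean is $\sigma_n$.

**Theorem VI.1.** *Let the models in Theorem III.3 be master equations. Suppose that the jumps of $X^n$ tend to zero uniformly, and that $\lim_{N\to\infty}\limsup_n\int_{\gamma_n>N}\gamma_nd\pi_n=0$. Then, along the subsequence of that theorem,*
$$\Lambda_n\to\gamma\pi\otimes\delta_0+m\quad\text{vaguely on }M\times[0,\infty).$$

*Proof.* By (4), the generator of $K^{n,\theta}$ maps the constant $1$ to $-\ell_n$, where
$$\ell_n(y)=\int W_n(y,dy')\,\zeta(a_n),\qquad \zeta(a)=1-e^{-\lambda a}+\lambda(e^{-a}-1).$$
Since $|\zeta|\le C_\theta\phi$, we have $|\ell_n|\le C_\theta\gamma_n$. For real $g\in C_c^\infty$,
$$\langle\hat g,1-K_t^{n,\theta}1\rangle=\int_0^t\langle K_\tau^{n,\theta}\hat g,\ell_n\rangle d\tau,$$
$$|\langle K_\tau^{n,\theta}\hat g-\hat g,\ell_n\rangle|\le C_\theta N\|K_\tau^{n,\theta}\hat g-\hat g\|+2C_\theta\|g\|_\infty\int_{\gamma_n>N}\gamma_nd\pi_n.$$
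Divide the first line by $t$ and use Step 2 of Theorem III.3. Letting $n\to\infty$, $t\to0$ and $N\to\infty$, in this order, gives $\langle\hat g,\ell_n\rangle\to\mathcal E_\theta(g,1)$.

The cutoffs $\chi_k$ converge weakly to $1$ in the form domain, as shown in the proof of Lemma III.4. So (15) gives
$$\mathcal E_\theta(g,1)=\int g\,\psi_\lambda\,d(\gamma\pi\otimes\delta_0+m).$$

On the other hand, $\langle\hat g,\ell_n\rangle$ is the integral of $\hat g(y)e^{a_n/2}\zeta(a_n)$ against the symmetric measure $e^{-a_n/2}J_n$. The jumps are short and $\sigma_n$ is bounded, so exchanging $\hat g(y)$ and $\hat g(y')$ costs $o(1)$. Only the even part of $e^{a/2}\zeta(a)$ remains, and it equals $\psi_\lambda(|a|)w(a)$. Thus
$$\langle\hat g,\ell_n\rangle=\int g\,\psi_\lambda\,d\Lambda_n+o(1).$$
By (16), this identifies every vague limit point of $\Lambda_n$. ∎

We apply this to van Kampen's expansion of diffusion type [20], the scheme behind [5]. Let $M=\mathbb T^d$ and $\epsilon=1/n$, and take the lattice of mesh $\epsilon$ as state space. Let $r$ range over a finite symmetric subset of $\mathbb Z^d\setminus\{0\}$ that contains the unit vectors. The jump $x\to x+\epsilon r$ has rate
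$$\epsilon^{-2}\Phi(x,r,\epsilon),\qquad \Phi=\Phi_0(x,r)+\epsilon\Phi_1(x,r)+O(\epsilon^2),\qquad \sum_rr\,\Phi_0(x,r)=0,$$
where $\Phi$ is smooth and positive for $(x,\epsilon)\in M\times[0,1]$. The coefficients of (6) are $\beta=\sum_rr\Phi_1$ and $D=\frac12\sum_rr\otimes r\,\Phi_0$.

**Theorem VI.2.** *These master equations satisfy (H), and the following alternative holds.*

*(a) If $\Phi_0(x,r)\ne\Phi_0(x,-r)$ somewhere, then*
$$\epsilon^2\sigma_n\to\frac12\int\sum_r\big(\Phi_0(x,r)-\Phi_0(x,-r)\big)\ln\frac{\Phi_0(x,r)}{\Phi_0(x,-r)}\,d\pi>0.$$

*(b) Otherwise the whole sequence converges as in Theorem III.3, with $\sigma_\infty=0$ and $m=q\pi\otimes\delta_0$, where*
$$q(x)=\min_{z\in\mathbb R^d}\frac12\sum_r\Phi_0(x,r)\big(\alpha_r(x)-r\cdot z\big)^2,$$
$$\alpha_r(x)=\frac{\Phi_1(x,r)-\Phi_1(x,-r)-r\cdot\nabla\Phi_0(x,r)}{\Phi_0(x,r)}.$$
*Given $X$, the hidden part is Gaussian with mean $\int_0^tq(X_\tau)d\tau$ and variance twice that mean.*

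*Proof.* **The steady state.** Let $\mu_n$ be $\rho$ normalized on the lattice, and write $\pi_n=\omega_n\mu_n$. Put $b_n(x,y)=\ln\omega_n(x)-\ln\omega_n(y)$, and let $L_n$ be the generator.

By Taylor's formula, the right side of the master equation evaluated at $\rho$ is $O(\epsilon)$ uniformly. Hence $\sum\mu_nL_n\omega_n=O(\epsilon)$. Stationarity gives $\sum\pi_nL_n\ln\omega_n=0$. Subtracting yields $\sum J_n\phi(b_n)=O(\epsilon)$.

All rates are comparable to $\epsilon^{-2}$. The balance equation therefore bounds the ratio of $\pi_n$ at the two ends of any jump, so $b_n$ is bounded. Consequently
$$\sum J_nb_n^2=O(\epsilon).\tag{17}$$
The discrete Dirichlet energy of $\sqrt{\omega_n}$ is comparable to $\sum J_n(1-e^{-b_n/2})^2$, so it is $O(\epsilon)$. The Poincaré inequality and $\sum\mu_n\omega_n=1$ give
$$\|\sqrt{\omega_n}-1\|_{L^2(\mu_n)}+\|\omega_n-1\|_{L^1(\mu_n)}=O(\sqrt\epsilon).\tag{18}$$
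In particular $\pi_n\to\pi$ weakly.

**Hypothesis (H).** Let $f_n\rightharpoonup f$ be real with $|f_n|\le1$, and put $f_{n,\tau}=P_\tau^{n*}f_n$. The generators agree up to $O(\epsilon)$ on smooth functions. By Duhamel's formula, the backward semigroups converge uniformly on continuous functions, locally uniformly in time. Thus $f_{n,\tau_n}\rightharpoonup P_\tau^*f$ whenever $\tau_n\to\tau$.

We also have
$$\frac d{d\tau}\|f_{n,\tau}\|^2=-\sum J_n(x,y)\big(f_{n,\tau}(y)-f_{n,\tau}(x)\big)^2.$$
For $0<\eta<t$, choose $\tau_n\in[t-\eta,t]$ at which this sum is at most $1/\eta$. Then $f_{n,\tau_n}\sqrt{\omega_n}$ is bounded in the discrete $H^1$ norm. Rellich's theorem for the multilinear interpolants, together with (18), shows that $f_{n,\tau_n}$ converges strongly along any subsequence on which $\tau_n$ converges. Norms decrease in time, so
$$\limsup_n\|f_{n,t}\|\le\|P_{t-\eta}^*f\|.$$
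Letting $\eta\to0$ gives strong convergence at time $t$, and hence (H).

**The affinities.** They are bounded, and
$$a_n(x,x+\epsilon r)=\ln\frac{\Phi_0(x,r)}{\Phi_0(x,-r)}+O(\epsilon)+b_n.$$
Inserting this in $\sigma_n=\sum J_na_n$ and using (17) proves (a).

In case (b), one more order of the expansion gives
$$a_n=\epsilon\tilde\alpha_r+b_n',\qquad \tilde\alpha_r=\alpha_r-r\cdot\nabla\ln\rho,\qquad \sum J_nb_n'^2\to0.$$
So $\gamma_n$ is bounded by a constant plus a term that vanishes in $L^1(\pi_n)$, and Theorem VI.1 applies. The same estimate shows that $\sum J_n|a_n(1-e^{-a_n})-\epsilon^2\tilde\alpha_r^2|\to0$, and that the mass of $\Lambda_n$ on $\{s>\eta\}$ vanishes for each $\eta>0$. Hence
$$\Lambda_n\to\Big(\frac12\sum_r\Phi_0\tilde\alpha_r^2\Big)\pi\otimes\delta_0,$$
with convergence of the total masses. This gives $\sigma_\infty=0$.

Since $\frac12\sum_r\Phi_0\tilde\alpha_r\,r=v$, minimizing a quadratic function gives
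$$\frac12\sum_r\Phi_0\tilde\alpha_r^2-\gamma=\min_z\frac12\sum_r\Phi_0(\tilde\alpha_r-r\cdot z)^2=q.$$
Every subsequential limit therefore has $m=q\pi\otimes\delta_0$. ∎

**Remark VI.3.** The remaining quantities of [5] follow. The excess entropy change is $\Delta S_{ex}^n=-\sum(P_t^{n*}h_n-h_n)\pi_n\ln\pi_n$. By (18) and $\omega_n\le C\epsilon^{-d}$,
$$\sum\pi_n|\ln\omega_n|\le(1+\ln\max\omega_n)\,\|\omega_n-1\|_{L^1(\mu_n)}\to0.$$
So $\Delta S_{ex}$ always converges to its F-P value, as does $\Delta S_{na}$. The entropy flow is $\Delta S_e=\Delta S_{ex}-\Delta S_{ad}$. Thus all five time-integrated limits asserted in [5] hold on the lattice if and only if, at every $x$, $\Phi_0$ is even in $r$ and $\alpha_r$ is linear in $r$. This test does not involve the steady state. For $d=1$, the mean gap in (b) agrees with that computed in [6,7].

**Remark VI.4.** Poissonian quanta arise in simple models. On a ring, give the jumps $\pm\epsilon$ the rate $\epsilon^{-2}$ and the jumps $\pm2\epsilon$ the rates $e^{\pm s/2}$. The limit is Brownian motion in equilibrium. Yet $\Sigma^n$ is $s$ times a difference of two Poisson processes for all large $n$, and $m=2w(s)\,dx\otimes\delta_s$.

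## VII. CONCLUSIONS AND DISCUSSIONS

We have determined what remains of steady-state thermodynamics in a diffusion limit. If the densities and the free energy converge and the dissipation stays bounded, the limiting statistics are fixed by the drift, the diffusion matrix and one admissible measure. Every admissible measure is realized by master equations. The consistency proposed in [5] is the case in which this measure and the rare-event term $\sigma_\infty$ both vanish, and the steady-state rate alone detects this case.

The results concern time-independent dynamics, variables that are even under time reversal, and a smooth non-degenerate limit. Convergence is in finite-dimensional distributions, and the transient statements are integrated over time. Two natural extensions are not treated here. One is to odd variables, as in the underdamped anomaly of [9]. The other is to long-time large deviations, where the limits $n\to\infty$ and $t\to\infty$ would have to be exchanged.

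## APPENDIX

*Proof of Lemma III.2.* The reversible diffusion is associated with the closure of $(\mathcal D,C_c^\infty)$, whose sets of zero capacity are the polar sets. A finite measure charging none of them is smooth in the sense of [19]. The Revuz correspondence [19, Theorems 5.1.3 and 5.1.4] gives a unique positive continuous additive functional with
$$\bar{\mathbb E}\int_0^tg(X_\tau)dA_\tau=t\int g\,d\nu\qquad(g\ge0).$$
Uniqueness gives the statement about $g\nu$.

By [19, Theorem 2.2.4 and the proof of Theorem 5.1.1], $A$ is a countable sum of almost sure limits of time integrals $\int_0^tg_k(X_\tau)d\tau$. Hence $A_t\circ R=A_t$. By (7), these almost sure statements also hold under $\mathbb P$.

Let $0\le g\in C_c$ and $\delta=t/k$. Under either law, stationarity gives
$$k\,\mathbb E\big[g(X_0)(1-e^{-A_\delta})\big]=\mathbb E\sum_{j<k}g(X_{j\delta})\big(1-e^{-(A_{(j+1)\delta}-A_{j\delta})}\big).$$
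The sum is at most $\|g\|_\infty A_t$ and tends to $\int_0^tg(X)dA$. Under $\bar{\mathbb P}$, the left side therefore tends to $t\int g\,d\nu$. It has the same limit under $\mathbb P$, by (8) with $B=\operatorname{supp}g$, because the density (7) is $1+O(\eta+\delta)$ on $\{X_0\in B\}\setminus O_\delta$. This proves the first part of (10).

Fatou's lemma now gives $\mathbb EA_t\le t\nu(M)$. Dominated convergence then gives $\mathbb E\int_0^tg(X)dA=t\int g\,d\nu$. The same Riemann sums show that the measures $\delta^{-1}\mathbb E[A_\delta;X_0\in\cdot\,]$ converge weakly to $\nu$. By the Markov property,
$$\mathbb E[h(X_0)A_t]=\sum_{j<k}\mathbb E[h_{j\delta}(X_0)A_\delta].$$
The function $h_\tau(x)$ is bounded, and it is jointly continuous for $\tau>0$ by parabolic regularity. Letting $k\to\infty$ proves the second part of (10). ∎

*Proof of Lemma III.4.* The bound on $Z_t$ makes $K_t$ a contraction of $L^2$ and $L^\infty$. It is strongly continuous, because $\|f-K_tf\|^2\le2\langle f,f-K_tf\rangle\to0$ on $C_c^\infty$. Since $\mathbb E[e^{-\Sigma_t^F}|f(X_t)|^2]=\|f\|^2$, we have
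$$2\langle f,f-K_tf\rangle=\mathbb E|f(X_0)-Z_tf(X_t)|^2+\mathbb E\big[(e^{-\Sigma_t^F}-|Z_t|^2)|f(X_t)|^2\big].\tag{19}$$
By the spectral theorem, the left side is at most $2t\,\mathcal E(f)$.

Let $V$ be the closure of $C_c^\infty$ in the form domain. A sequence that has bounded $\mathcal E$ and converges in $L^2$ converges weakly in the form domain. If it lies in $V$, so does its limit. This applies to $\chi_k$, because
$$\mathcal E(\chi_k)\le\mathcal D(\chi_k)+(\tfrac14+\theta^2)\sigma^F+\nu(M).$$
In particular $\mathcal E(1)<\infty$.

The functions $K_tg$ with $g\in L^\infty$ and $t>0$ are bounded and dense in the form domain. It therefore suffices to show that every bounded $f$ in the domain belongs to $V$. Minkowski's inequality in (19), followed by $t\to0$, gives
$$\mathcal E(\chi_kf)^{1/2}\le\mathcal E(f)^{1/2}+\|f\|_\infty\mathcal D(\chi_k)^{1/2}.$$
So we may assume that $f$ has compact support.

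Applying (19) to $f$ and to $1$ gives
$$\mathbb E|f(X_t)-f(X_0)|^2\le4t\big(\mathcal E(f)+\|f\|_\infty^2\mathcal E(1)\big).$$
For $g\in C_c^\infty$, Cauchy-Schwarz then yields
$$\Big|\int fL_Sg\,d\pi\Big|=\lim_{t\to0}\frac1{2t}\Big|\mathbb E\big[(f(X_t)-f(X_0))(g(X_t)-g(X_0))\big]\Big|\le C\,\mathcal D(g)^{1/2}.$$
Thus $L_Sf\in H^{-1}_{\rm loc}$, and elliptic regularity gives $f\in H^1$. The mollifications of $f$ are bounded in $H^1$ and in $L^\infty$, with supports in a fixed compact set. Since $\nu$ is finite, $\mathcal E$ is bounded on them. Hence $f\in V$, and $C_c^\infty$ is a core.

Finally, let $B$ be a compact polar set. There are $g_k\in C_c^\infty$ with $0\le g_k\le1$, equal to $1$ on $B$, with supports shrinking to $B$ and $\|g_k\|_{H^1}\to0$. They converge to $1_B$ in $L^2(\nu)$, so they are Cauchy for $\mathcal E$. They also tend to $0$ in $L^2(\pi)$. Since $\mathcal E$ is closed, $\nu(B)=\lim_k\mathcal E(g_k)=0$. Inner regularity extends this to all Borel polar sets. ∎
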